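\documentclass{amsart}

\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\sm}{\setminus}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\title{Circularly ordering direct products by summing a cocycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Clay and Ghaswala proved that $G \times \ZZ/n\ZZ$ is circularly-orderable exactly when $G$ has a circular ordering whose class in $H^2(G;\ZZ)$ is divisible by $n$. We give a one-page proof that uses only the definitions. Both implications come from a single identity between cocycles, and the harder one is obtained by summing a circular ordering over the finite factor. No central extensions, left orderings or exact sequences are needed.
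\end{abstract}

\maketitle

\section{Introduction}

A group $G$ is \textit{circularly-orderable} when its elements can be given a cyclic order that left multiplication respects. Such an order is recorded by a $2$-cocycle $f:G^2 \to \ZZ$ with values $0$ and $1$ (see Section \ref{prelims}), and so it has a class $[f] \in H^2(G;\ZZ)$. A group with a left-invariant linear order is called \textit{left-orderable}. Bell, Clay and Ghaswala showed that this stronger property is equivalent to circular orderability of all the products $G \times \ZZ/n\ZZ$ with $n \geq 2$ \cite{BCG}.

This raises the question of what circular orderability of a single one of these products says about $G$. Clay and Ghaswala answered it as follows. A class in $H^2(G;\ZZ)$ is \textit{$n$-divisible} if it lies in $nH^2(G;\ZZ)$.

\begin{thm}[{\cite[Theorems 1.3 and 3.6]{CG}}]\label{thm:intro}
For any group $G$ and integer $n \geq 2$, the following are equivalent.
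\begin{enumerate}
\item $G \times \ZZ/n\ZZ$ has a circular ordering.
\item $G$ has a circular ordering $f$ whose class $[f] \in H^2(G;\ZZ)$ is $n$-divisible.
\end{enumerate}
\end{thm}

The proof in \cite{CG} is the only earlier one we know of. It rests on two constructions of \v{Z}eleva \cite{Zeleva}: the left-ordered central extension of a circularly-ordered group, and the circularly-ordered quotient of a left-ordered group by a cofinal central element. To deduce (2) from (1), one lifts $G \times \ZZ/n\ZZ$ to a left-ordered group. The preimage of $\ZZ/n\ZZ$ is torsion-free and virtually cyclic, hence cyclic, and it is then shown to be central. One divides by it and compares sections of the resulting extensions. The classification of central extensions by $H^2(G;\ZZ/n\ZZ)$ and a long exact sequence of cohomology finish the argument.

\subsection{Main results}

We give a direct proof of Theorem \ref{thm:intro}. It relates a circular ordering $F$ of $\Gamma = G \times \ZZ/n\ZZ$ to a circular ordering $f$ of $G$ by the identity
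\begin{equation}\label{eq:carry}
u(x) + u(y) + f(g,h) = u(xy) + nF(x,y),
\end{equation}
where $x, y \in \Gamma$ project to $g,h \in G$, and $u$ is a function from $\Gamma$ to $\{0, \dots, n-1\}$. This is one column of an addition in base $n$, with digits $u$, incoming carry $f$ and outgoing carry $F$. On restricting to $G$, it says that $[f] = n[F|_G]$.

To go from $f$ to $F$, we take $u$ from a primitive of $f$ modulo $n$ and solve \eqref{eq:carry} for $F$. To go from $F$ to $f$, we set
\[
u(x) = \sum_{k \in \ZZ/n\ZZ} F(x,k)
\]
and solve \eqref{eq:carry} for $f$. Divisibility is then automatic, and what has to be shown is that $f$ is a circular ordering. The main observation is that $u$ takes every value $0, \dots, n-1$ on every coset of $\ZZ/n\ZZ$. Coset representatives with digit $0$ give $f \geq 0$, and those with digit $n-1$ give $f \leq 1$.

Several ingredients are borrowed. Summing the cocycle identity over a finite group is the classical way to see that the order of the group annihilates its cohomology in positive degrees (compare the transfer, \cite[Chapter III.9--10]{Brown}). That carrying is a cocycle is also well known; see Isaksen \cite{Isaksen}. The ordering $F$ that we build from $f$ is, after a change of coordinates, the one written down in \cite[Remark 3.2]{CG}, although we verify it differently. What we believe to be new is the use of the sum $u$ to pass from $F$ to $f$, together with the argument by extreme digits.

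\subsection{Outline of the paper}
Section \ref{prelims} fixes the definitions. Section \ref{sec:main} contains the whole proof of Theorem \ref{thm:intro}, which quotes no outside result. It ends by recovering, as by-products, the facts about finite subgroups that the original proof needs in advance. Numbered references to \cite{CG} are to the arXiv version.

\section{Preliminaries}\label{prelims}

\subsection{2-cocycles}
We work with normalized integer cochains and the trivial action. Thus a \textit{$1$-cochain} on $G$ is a function $v:G \to \ZZ$ with $v(id) = 0$. A \textit{cocycle} is a function $f:G^2 \to \ZZ$ that vanishes when either argument is $id$ and satisfies
\begin{equation}\label{eq:cocycle}
f(x,y) + f(xy,z) = f(y,z) + f(x,yz) \qquad (x,y,z \in G).
\end{equation}
The \textit{coboundary} of a $1$-cochain $v$ is the cocycle
\[
\delta v(x,y) = v(x) + v(y) - v(xy),
\]
and $H^2(G;\ZZ)$ is the group of cocycles modulo coboundaries. So $[f]$ is $n$-divisible exactly when $f = nm + \delta v$ for some cocycle $m$ and $1$-cochain $v$.

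\subsection{Circular orderings}
We use the definition in terms of which Theorem \ref{thm:intro} is stated in \cite{CG}.

\begin{defn}[{\cite[Definition 2.2]{CG}}]\label{def:CO}
A cocycle $f$ on $G$ is a \textit{circular ordering} if all of its values lie in $\{0,1\}$, and $f(g,g^{-1}) = 1$ whenever $g \neq id$.
\end{defn}

\begin{rmk}
A circular ordering is often defined instead as a left-invariant homogeneous cocycle $c:G^3 \to \{0,\pm 1\}$ that vanishes exactly on the triples with a repeated entry. We will not use this form, but the translation (\cite{Zeleva}, \cite[Proposition 2.3]{CG}) is brief. A left-invariant function $c$ amounts to the function $b(g,h) = c(id,g,gh)$, and the homogeneous cocycle condition for $c$ is \eqref{eq:cocycle} for $b$. Let $\epsilon$ be the indicator function of $G \sm \{id\}$. Then $\delta\epsilon(g,h)$ equals $0$ if $g$ or $h$ is $id$, equals $2$ if $h = g^{-1} \neq id$, and equals $1$ if $id, g, gh$ are distinct. Comparing values in these three cases shows that $f = \frac12(\delta\epsilon - b)$ defines a bijection between the two kinds of circular ordering.
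\end{rmk}

\section{Circular orderability of products with a finite cyclic group}\label{sec:main}

We first solve \eqref{eq:carry} for $F$.

\begin{prop}\label{prop:up}
Let $f$ be a circular ordering of $G$, and suppose that $f \equiv \delta v \pmod n$ for some $1$-cochain $v$. Then $G \times \ZZ/n\ZZ$ is circularly-orderable.
\end{prop}

\begin{proof}
Write $x = (g,a)$ and $y = (h,b)$ for elements of $G \times \ZZ/n\ZZ$. Let $u(x) \in \{0, \dots, n-1\}$ be the residue of $a - v(g)$ modulo $n$, so that $u(id) = 0$, and put
\[
F(x,y) = \frac{f(g,h) + \delta u(x,y)}{n}.
\]
Since $(g,a) \mapsto a$ is a homomorphism, $\delta u(x,y) \equiv -\delta v(g,h) \equiv -f(g,h) \pmod n$. Hence $F$ is integer-valued, and it is a cocycle because its numerator is one. The numerator lies between $-(n-1)$ and $2n-1$, so $F$ takes values in $\{0,1\}$. Finally, if $x \neq id$ then
\[
nF(x,x^{-1}) = f(g,g^{-1}) + u(x) + u(x^{-1}) > 0,
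\]
because $f(g,g^{-1}) = 1$ when $g \neq id$, and $u(x) > 0$ when $g = id$. Thus $F(x,x^{-1}) = 1$.
\end{proof}

Next we solve \eqref{eq:carry} for $f$. The argument applies without change to any finite normal subgroup.

\begin{prop}\label{prop:down}
Let $F$ be a circular ordering of a group $\Gamma$, and let $K$ be a normal subgroup of finite order $n$. Put
\[
u(x) = \sum_{k \in K} F(x,k) \qquad \text{and} \qquad f = nF - \delta u.
\]
Then $f(x,y)$ depends only on $xK$ and $yK$, and it defines a circular ordering of $\Gamma/K$.
\end{prop}

\begin{proof}
As $u(id) = 0$, the function $f$ is a cocycle on $\Gamma$.

\smallskip
\noindent\textbf{Step 1.} (\textit{$f$ descends to $\Gamma/K$.})
Summing \eqref{eq:cocycle} for $F$ over all $z \in K$ gives $nF(x,y) + u(xy) = u(y) + \sum_{z \in yK} F(x,z)$, that is,
\[
f(x,y) = \sum_{z \in yK} F(x,z) - u(x).
\]
So $f(x,y)$ is unchanged when $y$ moves within its coset. In particular, for $k \in K$ we have $f(x,k) = 0$ and, since $K$ is normal, $f(x,ky) = f(x,y)$. Identity \eqref{eq:cocycle} for $f$ at $(x,k,y)$ therefore reads
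\[
f(xk,y) = f(x,y) + f(k,y).
\]
Applying this $n$ times and using $k^n = id$ gives $nf(k,y) = 0$. Hence $f(xk,y) = f(x,y)$, and $f$ descends to a cocycle on $\Gamma/K$.

\smallskip
\noindent\textbf{Step 2.} (\textit{$u$ maps each coset of $K$ bijectively to $\{0,\dots,n-1\}$.})
Since $F(x,id) = 0$, we have $0 \leq u(x) \leq n-1$ for all $x$. For $k \in K$, the equation $f(x,k) = 0$ gives
\begin{equation}\label{eq:additive}
u(xk) \equiv u(x) + u(k) \pmod n.
\end{equation}
If $k \neq id$ then $1 = F(k,k^{-1}) \leq u(k) \leq n-1$, so $u(xk) \neq u(x)$. Thus $u$ is injective on each coset, and each coset has $n$ elements.

\smallskip
\noindent\textbf{Step 3.} (\textit{$f$ is a circular ordering.})
By Steps 1 and 2, in evaluating
\[
f(x,y) = nF(x,y) + u(xy) - u(x) - u(y)
\]
we may move $x$ and $y$ within their cosets so as to give $u(x)$ and $u(y)$ any values in $\{0,\dots,n-1\}$. Taking $u(x) = u(y) = 0$ shows that $f(x,y) \geq 0$. Taking $u(x) = u(y) = n-1$ shows that
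\[
f(x,y) \leq n + (n-1) - 2(n-1) = 1.
\]
Last, represent a nontrivial coset by an element $x$ with $u(x) = 0$. Then $F(x,x^{-1}) = 1$, so $f(x,x^{-1}) = n - u(x^{-1}) \geq 1$, and hence $f(x,x^{-1}) = 1$.
\end{proof}

The theorem now follows.

\begin{proof}[Proof of Theorem \ref{thm:intro}]
Assume (2). Then $f = nm + \delta v \equiv \delta v \pmod n$ for some cocycle $m$ and $1$-cochain $v$, and Proposition \ref{prop:up} gives (1).

Assume (1), and apply Proposition \ref{prop:down} to a circular ordering $F$ of $\Gamma = G \times \ZZ/n\ZZ$ with $K = \{id\} \times \ZZ/n\ZZ$. The subgroup $G = G \times \{0\}$ maps isomorphically to $\Gamma/K$. Therefore $f|_G = nF|_G - \delta(u|_G)$ is a circular ordering of $G$, and its class is $n[F|_G]$.
\end{proof}

The following example explains the choice of $u$.

\begin{eg}
Let $\Gamma = \RR/\ZZ$, represented by $[0,1)$, with its usual circular ordering $F(x,y) = \lfloor x+y \rfloor$. Let $K$ be the subgroup of order $n$. By Hermite's identity,
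\[
u(x) = \sum_{j=0}^{n-1} \left\lfloor x + \frac jn \right\rfloor = \lfloor nx \rfloor,
\]
which is the first digit of $x$ in base $n$. Moreover $f(x,y) = \lfloor nx+ny \rfloor - \lfloor nx \rfloor - \lfloor ny \rfloor$ is the carry into the first digit from the later ones.
\end{eg}

We close with two facts that serve as inputs to the original proof \cite[Propositions 2.8 and 2.10]{CG}. Here they are consequences of Step 2.

\begin{cor}
A finite normal subgroup of a circularly-orderable group is cyclic and central. In particular, finite circularly-orderable groups are cyclic.
\end{cor}

\begin{proof}
Use the notation of Proposition \ref{prop:down}. By Step 2 and \eqref{eq:additive}, reducing $u$ modulo $n$ gives an isomorphism $K \to \ZZ/n\ZZ$. For $x \in \Gamma$ and $k \in K$, the equations $f(x,k) = f(k,x) = 0$ give $u(xk) \equiv u(kx) \pmod n$. Since $xk$ and $kx$ lie in the same coset, Step 2 forces $xk = kx$.
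\end{proof}

\end{document}
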